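\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\enc}{enc}
\newcommand{\F}{\mathbb{F}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\Wone}{\ensuremath{\mathsf{W[1]}}}
\newcommand{\Wtwo}{\ensuremath{\mathsf{W[2]}}}
\newcommand{\semireduct}[1]{\llbracket #1 \rrbracket}
\newcommand{\sbt}{\textnormal{\textsc{Strong Backdoor to Treewidth-$t$}}}
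\newcommand{\mcc}{\textnormal{\textsc{Multicolored Clique}}}
\newcommand{\clique}{\textnormal{\textsc{Clique}}}
\newcommand{\defparproblem}[4]{%
  \par\medskip\noindent\fbox{\begin{minipage}{.96\textwidth}
  \textsc{#1}\hfill\textbf{Parameter:} #3\\
  \textbf{Input:} #2\\ \textbf{Question:} #4
  \end{minipage}}\par\medskip}

\title{Strong Backdoors to Treewidth Two Have No Polynomial
FPT-Approximation:\\ A Threshold at Linear Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-12mm}

\begin{abstract}
Many instances of Boolean Satisfiability (SAT) become easy once a few variables
are fixed. A \emph{strong backdoor to treewidth $t$} is a set of variables all
of whose assignments leave a formula of incidence treewidth at most $t$.
Gaspers and Szeider [FOCS 2013] showed that, if such a backdoor of size $k$
exists, then one of size $2^k$ can be found in fixed-parameter tractable (FPT)
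time. Bilyk, Munduzbaev, Sharma, and Siam [arXiv 2026] proved that the exact
problem is FPT for $t=1$ and \Wone-hard for $t\ge2$. They asked whether $2^k$
can be improved to $k^{O(1)}$, or to $k^{O(\log k)}$.

We prove that size $k^{O(1)}$ cannot be achieved for any $t\ge2$, unless
$\FPT=\Wone$. This holds on non-tautological $3$-CNF formulas, and even if the
returned backdoor may leave treewidth $k^{1-\varepsilon}$. Moreover, size
$k^{o(\log k/\log\log k)}$ would yield, for every $\delta>0$, an algorithm that
finds cliques of size $\kappa$ in time $f(\kappa)\cdot n^{O(\kappa^\delta)}$.

We also determine how far the width must be relaxed for the hardness to
disappear. On arbitrary non-tautological CNF formulas, we give an FPT algorithm
that finds a strong backdoor of size at most $k$ to treewidth $O(kt)$. The
linear dependence of the width on $k$ is optimal unless $\FPT=\Wone$. Finally,
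our reduction also excludes polynomial FPT-approximations for strong backdoors
to renamable Horn, again on $3$-CNF formulas.
\end{abstract}

\section{Introduction}\label{sec:intro}

The difficulty of an instance of Boolean Satisfiability (SAT) is often
concentrated in a few variables. Williams, Gomes, and Selman~\cite{WGS03}
formalized this with the notion of a \emph{backdoor}. A set $X$ of variables of
a CNF formula $\phi$ is a \emph{strong backdoor} to a class $\mathcal C$ if the
simplified formula $\phi[\tau]$ lies in $\mathcal C$ for every assignment
$\tau$ to $X$.

A central choice for $\mathcal C$ is the class of formulas whose incidence
graph has small treewidth. Given a strong backdoor of size $s$ to treewidth
$w$, one can decide satisfiability, and count satisfying assignments, in time
$2^{s+O(w)}\cdot|\phi|^{O(1)}$~\cite{SS10}. The formula itself may have
arbitrarily large treewidth, because assigning one variable can delete many
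clauses. The quality of a backdoor is thus measured by two numbers, its size
and its width. The basic algorithmic question is which pairs can be reached in
\emph{fixed-parameter tractable} (FPT) time, that is, in time
$f(k,t)\cdot|\phi|^{O(1)}$, when a backdoor of size $k$ to treewidth $t$
exists.

\paragraph{Approximate detection.}
Gaspers and Szeider~\cite{GS13} gave an FPT algorithm that reaches size $2^k$
and width $t$. It guesses one backdoor variable $x$, treats the cases $x=0$ and
$x=1$ separately, and returns the union of the two answers together with $x$.
Evaluating the resulting backdoor may take time double-exponential in $k$.

\paragraph{Exact detection.}
Whether any loss is necessary remained open for over a decade. It was settled
by Bilyk, Munduzbaev, Sharma, and Siam~\cite{BMSS26}. For formulas without
tautological clauses, they proved that exact detection is FPT when $t=1$, and
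\Wone-hard for every $t\ge2$. This leaves the whole range between $k$ and
$2^k$. To our knowledge, not even a constant-factor approximation had been
ruled out. Bilyk et al.\ close their paper with the following question.

\begin{center}
\emph{For $t\ge2$, can size $k^{O(1)}$, or at least size $k^{O(\log k)}$, be
reached in FPT time?}
\end{center}

\paragraph{Our results.}
We rule out the first bound. Under a stronger assumption, we come within a
factor $\log\log k$ in the exponent of the second. For fixed $t\ge1$, the
problem is the following.

\defparproblem{Strong Backdoor to Treewidth-$t$}
{A non-tautological CNF formula $\phi$ and an integer $k$.}{$k$}
{Is some set of at most $k$ variables a strong backdoor of $\phi$ to
treewidth $t$?}

Let $s$ and $w$ be functions of $k$. An \emph{$(s,w)$-approximation} for this
problem is an FPT algorithm that either correctly answers no, or returns a
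strong backdoor of size at most $s$ to treewidth $\max\{t,w\}$. The question
above concerns $w=t$. Our main theorem permits a much larger width.

\begin{theorem}\label{thm:main}
Fix $t\ge2$, $c\ge1$, and $\varepsilon>0$. Unless $\FPT=\Wone$, \sbt{} has no
$(k^c,k^{1-\varepsilon})$-approximation, even on $3$-CNF formulas.
\end{theorem}

The same reduction gives an explicit quasi-polynomial bound.

\begin{theorem}\label{thm:quasi}
Fix $t\ge2$ and $\varepsilon>0$. Suppose that \sbt{} has a
$(k^{o(\log k/\log\log k)},k^{1-\varepsilon})$-approximation on $3$-CNF
formulas. Then, for every $\delta>0$, one can decide in time
$f(\kappa)\cdot n^{O(\kappa^\delta)}$ whether an $n$-vertex graph has a clique
of size $\kappa$.
\end{theorem}

All algorithms for \clique{} that we know of have an exponent linear in
$\kappa$. Neither theorem uses the Exponential Time Hypothesis, whose
refutation was recently announced; see~\cite{MIT26}.

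It is natural to ask whether the width $k^{1-\varepsilon}$ in these theorems
can be raised further. We show that once linear width is allowed, no loss in
the size is needed at all. This holds for clauses of any length.

\begin{theorem}\label{thm:algo}
For every $t\ge1$, \sbt{} has a $\bigl(k,\,3(4k+1)(t+1)\bigr)$-approximation.
It runs in time $f(k,t)\cdot|\phi|^{O(1)}$.
\end{theorem}

Saving any unbounded factor $g$ in this width costs a factor superpolynomial in
$g$ in the size. For backdoors of size $O(k)$, the threshold is therefore at
width $\Theta(k)$.

\begin{theorem}\label{thm:threshold}
Fix $t\ge2$, $c\ge1$, and an unbounded computable integer function $g$ with
$1\le g(k)\le\sqrt k$. Unless $\FPT=\Wone$, \sbt{} has no
$(k\cdot g(k)^c,\,k/g(k))$-approximation, even on $3$-CNF formulas.
\end{theorem}

Our method also applies to a classical syntactic target class.

\begin{theorem}\label{thm:rhorn}
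Fix $c\ge1$. It is \Wone-hard, parameterized by $k$, to distinguish
non-tautological $3$-CNF formulas that have a strong backdoor of size at most
$k$ to renamable Horn from those that have none of size at most $k^c$.
\end{theorem}

All four lower bounds come from one new gap construction,
Lemma~\ref{lem:gap}. It concerns the problem of satisfying several monotone
read-once formulas at the same time with few true variables.

\paragraph{Related work.}
Backdoor detection is surveyed in~\cite{GS12}. Fomin, Lokshtanov, Misra,
Ramanujan, and Saurabh~\cite{FLMRS15} used treewidth backdoors to solve SAT for
bounded clause length. Weak backdoors to bounded treewidth on restricted inputs
are studied in~\cite{FLMRS15,LPR22,DGGSW26}. With tautological clauses and
unbounded clause length, strong backdoor detection is \Wtwo-hard already for
$t=1$~\cite{LPR22}. For renamable Horn, exact detection is \Wtwo-hard when the
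clause length is unbounded~\cite{GS12}.

Minimum monotone satisfiability has no FPT-approximation with any computable
ratio. This was shown by Marx~\cite{Mar13} and also follows from the work of
Karthik, Laekhanukit, and Manurangsi~\cite{KLM19}; see~\cite{GLRZ26} for recent
bounds. Those reductions read a variable a number of times that grows with the
input. They cannot transfer to strong backdoors, which do have an
FPT-approximation.

We use several earlier ideas. The encoding of \clique{} as a vector sum follows
Abboud, Lewi, and Williams~\cite{ALW14}. Creating a gap by testing hashed sums
appears in~\cite{KLM19} and in the work of Lin and Zheng~\cite{LZ26}. Our hash
functions are the subspace designs of Guruswami and Kopparty~\cite{GK16}.
Amplifying a gap along a tree is in the spirit of Halperin and
Krauthgamer~\cite{HK03}. From Bilyk et al.~\cite{BMSS26} we take the use of
series-parallel cut networks and the encoding of many graphs in one formula by
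selector variables. Our algorithm uses their candidate sets, and a branching
lemma of Gaspers and Szeider~\cite{GS13}.

\section{Preliminaries}\label{sec:prelim}

We write $[q]=\{1,\dots,q\}$ and take logarithms in base two. The letter $f$
stands for a computable function, which may differ between occurrences.

\paragraph{Graph notation.}
For a vertex set $A$, let $N(A)$ be the set of vertices outside $A$ with a
neighbor in $A$. Treewidth, components, and cycles of a directed graph refer to
its underlying undirected graph. We use the following standard facts. Deleting
a vertex or an edge lowers the treewidth by at most one. Subdividing edges does
not lower it. The treewidth of a graph is the maximum over its blocks.
Subdivisions of series-parallel graphs have treewidth at most two. Testing
$\tw(G)\le w$ is FPT in $w$~\cite{Bod96}.

Cubic expanders have treewidth linear in their size~\cite{GM09}, which gives
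the next statement.

\begin{proposition}\label{prop:expander}
There is an integer $C_0$ such that, for every integer $w\ge1$, some graph with
fewer than $C_0w$ edges has treewidth at least $2w+1$.
\end{proposition}

For $W\subseteq V(G)$, a \emph{$W$-separator} is a set $Z$ such that each
component of $G-Z$ contains at most $|W|/2$ vertices of $W$.

\begin{proposition}[{see \cite[Chapter~11]{FG06}}]\label{prop:sep}
Every $W\subseteq V(G)$ has a $W$-separator of size at most $\tw(G)+1$. If
$\tw(G)>3p$ for an integer $p\ge1$, then some set $W$ of $2p+1$ vertices has no
$W$-separator of size at most $p$.
\end{proposition}

\begin{proposition}[see \cite{FLMS12}]\label{prop:closure}
Given a tree decomposition of $G$ of width at most $T$ and a set
$A\subseteq V(G)$, one can compute in polynomial time a set $S\supseteq A$ such
that $|S|\le2(T+1)|A|$ and every component of $G-S$ has at most $2(T+1)$
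neighbors.
\end{proposition}

Here $S$ is obtained by marking one bag for each vertex of $A$, closing the
marked nodes under lowest common ancestors, and taking the union of the marked
bags.

\paragraph{CNF formulas and reducts.}
We follow the conventions of~\cite{BMSS26}. A clause is a set of literals, and
a CNF formula is a set of clauses. It is \emph{non-tautological} if no clause
contains a variable together with its negation. In a $3$-CNF formula, clauses
have at most three literals. The \emph{incidence graph} $\inc(\phi)$ joins each
clause to the variables that occur in it.

Let $\tau$ be an assignment to a set $X$ of variables. The \emph{semi-reduct}
$\phi\semireduct\tau$ arises by deleting the satisfied clauses and the false
literals, while keeping clauses that become equal as separate copies. Its
incidence graph is obtained from $\inc(\phi)$ by deleting $X$ and the satisfied
clauses. The \emph{reduct} $\phi[\tau]$ arises by also merging equal clauses.
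Thus $\inc(\phi[\tau])$ is isomorphic to a subgraph of
$\inc(\phi\semireduct\tau)$. In the other direction, replacing each clause by
its copies in every bag gives the following.

\begin{observation}\label{obs:copies}
Let $\tw(\inc(\phi[\tau]))\le t$, and let $G'$ be a subgraph of
$\inc(\phi\semireduct\tau)$ that contains at most $j\ge1$ copies of each clause
of $\phi[\tau]$. Then $\tw(G')\le j(t+1)-1$.
\end{observation}

\paragraph{Strong backdoors.}
The set $X$ is a \emph{strong backdoor to treewidth $t$} if
$\tw(\inc(\phi[\tau]))\le t$ for all $\tau\colon X\to\{0,1\}$. Variables of $X$
that do not occur in $\phi$ have no effect. Gaspers and Szeider~\cite{GS13} use
semi-reducts in this definition. Our lower bounds hold under both conventions:
we bound the treewidth of semi-reducts from above and that of reducts from
below.

\paragraph{The source problem.}
An instance of \mcc{} is a graph $G$ on $n\ge2$ vertices with a partition
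$V_1,\dots,V_\kappa$ of $V(G)$, where $\kappa\ge2$. It is a yes-instance if
some clique meets every part. \clique{} reduces to this problem in polynomial
time with the same $\kappa$, so it is \Wone-hard.

\section{Technical overview}\label{sec:overview}

\paragraph{From backdoors to read-once formulas.}
A \emph{monotone read-once formula} is built from variables by conjunctions and
disjunctions, using each variable at most once. A set $Y$ of variables
\emph{satisfies} it if it is true when exactly the variables of $Y$ are true.
Such a formula describes which vertex sets cut a series-parallel network. With
$K$ selector variables, one CNF formula can contain $2^K$ networks, all of
which a backdoor must cut. We are therefore led to the following task: given
$\alpha\le2^K$ monotone read-once formulas, find $K$ variables that satisfy all
of them.

Solving each formula separately gives a solution of size at most $\alpha K$.
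A superpolynomial gap thus needs superpolynomially many formulas, which we call
\emph{tests}. In a yes-instance, the same few variables must pass all of them.

\paragraph{One level.}
We write \clique{} as the problem of choosing vectors $y_i\in L_i$, for
$i\in[r]$, with sum zero. A test has a linear hash function $M$. It guesses $r$
hash values with sum zero, and asks for a selected vector of each list with the
guessed value. In a no-instance, a selection of $d$ vectors can pass only if
$M$ fails to be injective on their span. For a subspace design, this happens
with probability at most $d/R^2$, where $R$ is a parameter that we choose. It
is important that this bound is linear in $d$. A union bound over $r$-tuples of
selected vectors would give a factor $d^r$, which is too weak.

\paragraph{Many levels with few variables.}
We nest this test $h$ times along a tree. To keep the formula read-once, a
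variable at a leaf must determine all guesses made above it. The obvious way to
arrange this is to use separate variables for each sequence of $h$ hash
functions. But then a yes-instance needs as many variables as there are
sequences, and the gap is lost.

Instead, a test colors the leaves of the tree independently with $q$ colors.
The hash function at a node depends on the colors of \emph{all leaves below
it}. A variable belongs to one leaf and one color, and records the guesses for
every test that gives this color to this leaf. A yes-instance then needs only
$q$ variables per leaf. Each variable records a huge number of hash values.
However, each value is very short, and a variable sees only a $1/q$ fraction of
them. For $q=(2rR)^2$ they fit into $O(h\log n)$ bits, up to an additive term
that depends only on the parameters.

\paragraph{Why the gap multiplies.}
Every vector $y_i$ is checked in \emph{two} subtrees, which are colored
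independently. Call a vector heavy if many selected variables record it. There
are few heavy vectors, so they rarely pass the hash test. A light vector passes
one subtree with small probability, and both with at most the square of that
probability. The squaring pays for a union bound over all light vectors. Each
level gains a factor $R$. In the end, yes-instances need $R^2(2r)^{h+2}$
variables, whereas no-instances need $R^h$. We fix $h$ and let $R$ be large.

\paragraph{The role of the width.}
To make no-instances have large treewidth, we place a copy of the network on
every edge of an expander with $O(w)$ edges. This multiplies both bounds by
$\Theta(w)$, so it works as long as $w$ is sublinear in $k$.

The algorithm shows why this is the limit. Suppose that each of $k$ variables
can be cut off from a highly connected part of the incidence graph by $O(t)$
vertices. Then assigning them lowers the treewidth of that part by only
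$O(kt)$. So if the treewidth is larger, every backdoor contains a variable that
cannot be cut off. If there are few such variables, we branch on them. If there
are many, a backdoor must remove one of a bounded number of vertices that hold
them together, and we branch on these.

\section{Polynomial approximation of strong backdoors is \texorpdfstring{\Wone}{W[1]}-hard}
\label{sec:hard}

Theorems~\ref{thm:main}, \ref{thm:quasi}, and~\ref{thm:threshold} all follow
from one reduction.

\begin{theorem}\label{thm:reduction}
There is an integer $C$ with the following property. Given an instance of
\mcc{} and positive integers $c,g,k$ with $k\ge g\ge\kappa^{Cc}$, one can
construct in time $f(k)\cdot n^{O(c)}$ a non-tautological $3$-CNF formula
$\phi$ such that:
\begin{enumerate}[label=(\roman*)]
\item for a yes-instance, $\phi$ has a strong backdoor of size at most $k$ to
treewidth $2$;
\item for a no-instance, $\phi$ has no strong backdoor of size at most $kg^c$
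to treewidth $k/g$.
\end{enumerate}
\end{theorem}

We deduce the three theorems before proving this one. Suppose that
$k/g\ge t\ge2$, and consider an $(s,w)$-approximation with $s(k)\le kg^c$ and
$w(k)\le k/g$. On input $(\phi,k)$, it cannot answer no in case~(i), and it
cannot return a backdoor in case~(ii). Hence it decides the \mcc{} instance.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Increasing $c$ and decreasing $\varepsilon$, we may assume that $c$ is an
integer and that $\varepsilon=1/j$ for an integer $j\ge2$. Apply
Theorem~\ref{thm:reduction} with $cj$ in place of $c$, with
$g:=t\kappa^{Ccj}$, and with $k:=g^j$. Then $kg^{cj}\ge k^c$ and
$k/g=k^{1-\varepsilon}\ge t$. Since $cj$ is a constant and $k$ depends only on
$\kappa$, the approximation would solve \mcc{} in FPT time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Again let $\varepsilon=1/j$ with $j\ge2$, and fix $\delta>0$. Put
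$c:=\lceil\kappa^\delta\rceil$, $g:=t\kappa^{Cc}$, and $k:=g^j$. Then
$k/g=k^{1-\varepsilon}\ge t$ and $kg^c\ge k^{c/j}$. With constants depending on
$t,j,\delta$, we have $\log k=\Theta(c\log\kappa)$ and
$\log\log k=\Theta(\log\kappa)$. Thus $c/j=\Theta(\log k/\log\log k)$. For all
sufficiently large $\kappa$, the size guaranteed by the approximation is
therefore at most $kg^c$, and it decides the instance in time
$f(\kappa)\cdot n^{O(c)}$. The finitely many remaining values of $\kappa$ are
handled by exhaustive search.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
We may assume that $c$ is an integer. Given $\kappa$, search for $k$ with
$g(k)\ge t\kappa^{Cc}$. Then $k/g(k)\ge g(k)\ge t$. Apply
Theorem~\ref{thm:reduction} to $c$, $g(k)$, and $k$.
\end{proof}

The main step towards Theorem~\ref{thm:reduction} is the following lemma. We
allow empty disjunctions, which are false.

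\begin{lemma}[Gap for read-once formulas]\label{lem:gap}
Given an instance of \mcc{} and positive integers $h,R$, put
$K:=R^2(\kappa^2+\kappa)^{h+2}$. In time $f(K)\cdot n^{O(h)}$, one can
construct monotone read-once formulas $(F_a)_{a\in\Omega}$ over a common
variable set, with $R^h\le|\Omega|\le2^K$, such that:
\begin{enumerate}[label=(\roman*)]
\item for a yes-instance, some set of $K$ variables satisfies every $F_a$;
\item for a no-instance, every set $Y$ of variables satisfies $F_a$ for at most
a $|Y|/R^h$ fraction of the $a\in\Omega$.
\end{enumerate}
\end{lemma}

\subsection{Hashing subspaces}

The next lemma is a special case of the subspace designs of Guruswami and
Kopparty~\cite{GK16}. We include their argument for completeness.

\begin{lemma}\label{lem:hash}
Let $D,N,R$ be positive integers, let $m:=2R^2\lceil D/N\rceil$, and let $\F$
be a field of prime order $p>Nm$. In time $p^{O(1)}$, one can construct $N$
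linear maps $\F^D\to\F^m$ such that, for every subspace $U\subseteq\F^D$, at
most $N\dim(U)/R^2$ of them fail to be injective on $U$.
\end{lemma}

\begin{proof}
Let $\gamma$ generate the multiplicative group of $\F$. Its order is
$p-1\ge Nm\ge D$. Identify $\F^D$ with the polynomials of degree less than $D$.
For $0\le\omega<N$, put
\[
M_\omega(P):=\bigl(P(\gamma^{\omega m+j})\bigr)_{0\le j<m}.
\]
Let $d:=\dim U$. We may assume $1\le d\le R^2$, as the claim is trivial
otherwise. Choose a basis $P_1,\dots,P_d$ of $U$ with distinct degrees
$e_1,\dots,e_d$, and define
\[
\Lambda(z):=\det\bigl(P_i(\gamma^jz)\bigr)_{i\in[d],\ 0\le j<d}.
\]
The coefficient of $z^{e_1+\dots+e_d}$ in $\Lambda$ is a nonzero multiple of
the Vandermonde determinant of the distinct elements $\gamma^{e_i}$. So
$\Lambda$ is a nonzero polynomial of degree less than $dD$.

Suppose that $M_\omega(P)=0$ for some nonzero $P\in U$. Let
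$z=\gamma^{\omega m+j'}$ with $0\le j'\le m-d$. Then $P(\gamma^jz)=0$ for
$0\le j<d$, so the rows of the matrix are dependent and $\Lambda(z)=0$. This
gives $m-d+1>m/2$ roots, and different $\omega$ give different roots. The
number of such $\omega$ is thus at most $2dD/m\le dN/R^2$.
\end{proof}

\subsection{The gap for read-once formulas}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Put
\[
r:=\kappa+\binom\kappa2,\qquad B:=2r=\kappa^2+\kappa,\qquad
q:=(RB)^2,\qquad \alpha:=q^{B^h}.
\]
Then $K=qB^h$ and $R^h\le\alpha\le2^K$. Let $p$ be the least prime greater than
$2R^2(B\lceil\log n\rceil+\alpha)$, and let $\F$ be the field of order $p$. Put
$b:=\lceil\log_pn\rceil$ and $D:=\kappa(\kappa-1)b\le Bb$.

\paragraph{Lists of vectors.}
Fix an injection $\enc\colon V(G)\to\F^b$. Divide the coordinates of $\F^D$
into blocks of length $b$, indexed by the ordered pairs $(i,j)$ of distinct
elements of $[\kappa]$. We form $r$ lists of vectors, in which all unspecified
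blocks are zero.
\begin{itemize}
\item For each $i$, one list has a vector for each $v\in V_i$. It equals
$-\enc(v)$ in all blocks $(i,j)$.
\item For each $i<j$, one list has a vector for each edge $uv$ with $u\in V_i$
and $v\in V_j$. It equals $\enc(u)$ in block $(i,j)$ and $\enc(v)$ in block
$(j,i)$.
\end{itemize}
Call the lists $L_1,\dots,L_r$. Each has at most $n^2$ vectors. Choose one
vector from each list. Block $(i,j)$ of their sum vanishes exactly when the
chosen edge between $V_i$ and $V_j$ contains the chosen vertex of $V_i$. So we
have a yes-instance if and only if some choice has sum zero.

\paragraph{The tree and the tests.}
Consider the tree whose nodes are the words of length at most $h$ over the
alphabet $[r]\times\{0,1\}$. An inner node $u$ has the $B$ children $u(i,e)$.
For a node $u$, let $\Omega_u$ be the set of colorings of the leaves of its
subtree with colors from $[q]$. Let $\Omega$ be this set for the root, so that
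$|\Omega|=\alpha$. Its elements are the \emph{tests}. For a coloring $\omega$,
we write $\omega_u$ for its restriction to the subtree of $u$.

For an inner node $u$, put $N_u:=|\Omega_u|$ and
$m_u:=2R^2\lceil D/N_u\rceil$. Then
\begin{equation}\label{eq:length}
N_um_u\le2R^2(D+N_u)\le2R^2(Bb+\alpha)<p.
\end{equation}
Lemma~\ref{lem:hash} thus provides linear maps
$M_{u,\omega}\colon\F^D\to\F^{m_u}$, which we index by $\omega\in\Omega_u$. A
\emph{message at $u$} is a tuple $\mu=(\mu[1],\dots,\mu[r])$ of vectors in
$\F^{m_u}$ with sum zero.

\paragraph{The variables.}
A variable consists of the following data:
\begin{enumerate}
\item a leaf $\ell=(i_1,e_1)\cdots(i_h,e_h)$ and a color $\chi\in[q]$;
\item vectors $y_1\in L_{i_1},\dots,y_h\in L_{i_h}$;
\item a message $\mu_{u,\omega}$ at $u$, for every proper ancestor $u$ of
$\ell$ and every $\omega\in\Omega_u$ with $\omega(\ell)=\chi$.
\end{enumerate}
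There is one variable for every choice of these data. For each ancestor $u$,
exactly $N_u/q$ colorings have $\omega(\ell)=\chi$. By~\eqref{eq:length}, the
number of field elements in the third item is therefore
\[
\sum_u\frac{N_u}{q}\,r\,m_u
\le h\cdot\frac{2rR^2(Bb+\alpha)}{R^2B^2}\le h(b+\alpha).
\]
Since $p^b\le pn$, there are at most $K(n^3p^{\alpha+1})^h$ variables.
Moreover, $p\le f(K)\log n$ by Bertrand's postulate, and
$(\log n)^{\alpha+1}\le f(K)\,n$. So the number of variables is at most
$f(K)\cdot n^{4h}$.

\paragraph{The formulas.}
Let $u=(i_1,e_1)\cdots(i_j,e_j)$ be a node, and let $u_0,\dots,u_{j-1}$ be its
proper ancestors, starting at the root. A \emph{transcript at $u$} is a
sequence $\pi=(\mu_1,y_1,\dots,\mu_j,y_j)$ in which $\mu_d$ is a message at
$u_{d-1}$ and $y_d\in L_{i_d}$, for each $d\in[j]$.

Fix a test $a$. A variable with leaf $\ell$ and color $\chi$ is \emph{active}
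if $a(\ell)=\chi$. An active variable determines one transcript at $\ell$,
namely
\[
(\mu_{u_0,a_{u_0}},\,y_1,\ \dots,\ \mu_{u_{h-1},a_{u_{h-1}}},\,y_h).
\]
For a leaf $\ell$, let $F_a(\ell,\pi)$ be the disjunction of the active
variables with leaf $\ell$ that determine $\pi$. For an inner node $u$, let
\begin{equation}\label{eq:formula}
F_a(u,\pi):=
\bigvee_{\mu\text{ message at }u}\ \
\bigwedge_{i\in[r]}\ \
\bigvee_{\substack{y\in L_i\\ M_{u,a_u}(y)=\mu[i]}}\ \
\bigwedge_{e\in\{0,1\}}F_a\bigl(u(i,e),(\pi,\mu,y)\bigr).
\end{equation}
Let $F_a$ be the formula of the root and the empty transcript.

When the recursion is unfolded, each pair $(u,\pi)$ occurs at most once,
because it determines all choices made above it. Each variable occurs in at most
one formula $F_a(\ell,\pi)$. Hence $F_a$ is read-once. A transcript contains no
more data than a variable does, so all formulas can be constructed in time
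$f(K)\cdot n^{O(h)}$.

\paragraph{Yes-instances.}
Let $y_i^*\in L_i$, for $i\in[r]$, have sum zero. By linearity,
\[
\mu^*_{u,\omega}:=\bigl(M_{u,\omega}(y_1^*),\dots,M_{u,\omega}(y_r^*)\bigr)
\]
is a message at $u$. For every leaf $(i_1,e_1)\cdots(i_h,e_h)$ and every color,
select the variable with vectors $y^*_{i_1},\dots,y^*_{i_h}$ and messages
$\mu^*_{u,\omega}$. This selects $qB^h=K$ variables. Given a test $a$, choose
$\mu=\mu^*_{u,a_u}$ and $y=y_i^*$ throughout~\eqref{eq:formula}. Every leaf
$\ell$ is then reached with the transcript determined by its selected variable
of color $a(\ell)$. So $F_a$ is satisfied.

\paragraph{No-instances.}
Fix a set $Y$ of variables. Let $u=(i_1,e_1)\cdots(i_j,e_j)$ be a node and let
$\y\in L_{i_1}\times\dots\times L_{i_j}$. Let $Y(u,\y)$ be the set of variables
in $Y$ whose leaf lies in the subtree of $u$ and whose first $j$ vectors are
$\y$. If $u$ is an inner node, then $Y(u,\y)$ is the disjoint union of the sets
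$Y(u(i,e),(\y,y))$ over all $i$, $e$, and $y\in L_i$.

We define sets $E(u,\y)\subseteq\Omega_u$ recursively. For a leaf $u$, let
$E(u,\y):=\Omega_u$ if $Y(u,\y)\ne\emptyset$, and $E(u,\y):=\emptyset$
otherwise. For an inner node $u$, let $\omega\in E(u,\y)$ if there are vectors
$y'_i\in L_i$, for $i\in[r]$, such that
\begin{enumerate}[label=(\alph*)]
\item $M_{u,\omega}(y'_1+\dots+y'_r)=0$, and
\item $\omega_{u(i,e)}\in E\bigl(u(i,e),(\y,y'_i)\bigr)$ for all $i\in[r]$ and
$e\in\{0,1\}$.
\end{enumerate}
If $Y$ satisfies $F_a(u,\pi)$ and $\y$ is the sequence of vectors in $\pi$,
then $a_u\in E(u,\y)$. This follows from~\eqref{eq:formula} by induction from
the leaves, where (a) holds because the entries of a message have sum zero.
Part~(ii) is therefore a consequence of the next claim, applied to the root.

\begin{claim}\label{claim:sound}
If $u$ has depth $j$ and $\omega\in\Omega_u$ is uniformly random, then
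\[
\Pr[\omega\in E(u,\y)]\le\frac{|Y(u,\y)|}{R^{h-j}}.
\]
\end{claim}

The claim is immediate for leaves. Let $u$ be an inner node, and assume the
claim for its children. For $i\in[r]$ and $y\in L_i$, put
\[
z_{i,y}:=\frac{|Y(u(i,0),(\y,y))|+|Y(u(i,1),(\y,y))|}{R^{h-j-1}},
\qquad
Z:=\sum_{i,y}z_{i,y}=\frac{|Y(u,\y)|}{R^{h-j-1}}.
\]
Call $(i,y)$ \emph{heavy} if $z_{i,y}>2/R$, and \emph{light} otherwise. There
are at most $RZ/2$ heavy pairs. Let $U$ be the span of their vectors. Note that
$U$ does not depend on $\omega$. Suppose that $y'_1,\dots,y'_r$ witness
$\omega\in E(u,\y)$. We distinguish two cases.

First, suppose that all pairs $(i,y'_i)$ are heavy. Then $y'_1+\dots+y'_r$ lies
in $U$. It is nonzero because we have a no-instance. By~(a), the map
$M_{u,\omega}$ is not injective on $U$. By Lemma~\ref{lem:hash}, this has
probability at most $(RZ/2)/R^2=Z/(2R)$.

Otherwise, some light pair $(i,y)$ satisfies
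$\omega_{u(i,e)}\in E(u(i,e),(\y,y))$ for both $e=0$ and $e=1$. For a fixed
pair, these two events depend on disjoint sets of leaves, so they are
independent. By induction, their probabilities sum to at most $z_{i,y}$. Hence
both occur with probability at most $z_{i,y}^2/4\le z_{i,y}/(2R)$. Summing over
the light pairs bounds the probability of this case by $Z/(2R)$.

The two cases together have probability at most $Z/R$. This proves the claim
and the lemma.
\end{proof}

\subsection{From read-once formulas to backdoors}\label{sec:encoding}

\paragraph{Networks.}
We turn a monotone read-once formula $F$ into a directed graph $\mathcal N(F)$
with a source and a sink. A variable $x$ gives a directed path with two arcs
whose middle vertex is $x$. An empty disjunction gives such a path with a fresh
middle vertex. For a nonempty disjunction we compose the networks of its terms
in series, and for a conjunction we compose them in parallel. Since $F$ is
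read-once, the result is a simple series-parallel graph. Induction on $F$ gives
the following.

\begin{observation}\label{obs:network}
Let $Y$ be a set of variables. If $Y$ satisfies $F$, then the source and the
sink lie in different components of $\mathcal N(F)-Y$. Otherwise,
$\mathcal N(F)-Y$ has a directed path from the source to the sink.
\end{observation}

\paragraph{Selectors.}
We use the edge chains of~\cite{BMSS26}, with one sign changed. Let
$(G_a)_{a\in\Omega}$ be directed graphs that may share vertices, where
$|\Omega|\le2^K$ and $K\ge2$. We regard their vertices as Boolean variables.
Add a set $S=\{s_1,\dots,s_K\}$ of \emph{selectors}, and choose distinct
assignments $\code(a)\colon S\to\{0,1\}$. Let $\ell_{a,i}$ be the literal of
$s_i$ that is false under $\code(a)$. For each $a$ and each arc $uv$ of $G_a$,
take fresh variables $z_1,\dots,z_{K-1}$, put $z_0:=u$ and $z_K:=v$, and add
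the \emph{chain} of clauses
\[
\{\neg z_{i-1},\,z_i,\,\ell_{a,i}\},\qquad i\in[K].
\]
These clauses form a non-tautological $3$-CNF formula, the \emph{encoding} of
$(G_a)_{a\in\Omega}$. No two of them have the same pair of non-selector
literals.

Let $\tau$ be an assignment to a set $X$. A chain is \emph{intact} if $\tau$
satisfies none of its clauses and $X$ contains none of $z_0,\dots,z_K$. The
construction has two properties.
\begin{enumerate}[label=(E\arabic*)]
\item If $S\subseteq X$, then all intact chains belong to a single graph $G_a$.
Indeed, a chain of $G_a$ can be intact only if $\tau$ extends $\code(a)$.
\item If $\tau$ agrees with $\code(a)$ on $X\cap S$, then every chain of $G_a$
with $z_0,\dots,z_K\notin X$ is intact.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Put $h:=3c+3$, $R:=\lceil g^{1/3}\rceil$, and $w:=\lceil k/g\rceil$. Let $K$
and $(F_a)_{a\in\Omega}$ be given by Lemma~\ref{lem:gap}. We have
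$R\le2g^{1/3}$, $w\le2k/g$, and $\kappa^2+\kappa\le\kappa^3$. Hence
$C_0Kw\le8C_0\kappa^{9c+15}\,k/g^{1/3}$. With
$C:=72+3\lceil\log(8C_0)\rceil$, we obtain
\begin{equation}\label{eq:parameters}
C_0Kw\le k\qquad\text{and}\qquad R^hw\ge kg^c.
\end{equation}

\paragraph{Construction.}
By exhaustive search, find a graph $H$ as in Proposition~\ref{prop:expander},
so that $\tw(H)\ge2w+1$ and $|E(H)|<C_0w$. For each test $a$, build $G_a$ from
a fresh copy of $H$ by replacing every edge $e$ with a copy of
$\mathcal N(F_a)$. The ends of $e$ serve as its source and sink, in either
order. In this copy, the vertex of a variable $x$ is named $(x,e)$.

The vertices $(x,e)$ are shared among the graphs $G_a$. All other vertices of
$G_a$ are fresh. Let $\phi$ be the encoding of $(G_a)_{a\in\Omega}$. We call
the fresh vertices of $G_a$ and the fresh variables of its chains
\emph{private to $a$}. Since $K,w\le k$, the construction takes time
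$f(k)\cdot n^{O(c)}$.

\paragraph{Yes-instances.}
Let $Y$ be a set of $K$ variables satisfying every $F_a$, and put
$X:=S\cup(Y\times E(H))$. Then $|X|\le C_0Kw\le k$. Fix an assignment $\tau$ to
$X$.

In $\inc(\phi)-S$, each chain is a path whose inner vertices have degree two.
So a cycle of $\inc(\phi\semireduct\tau)$ is a union of intact chains. By~(E1),
it corresponds to a cycle of $G_a-X$ for some $a$. If this cycle used arcs of
two copies of $\mathcal N(F_a)$, it would connect the source and the sink
within one of them. Observation~\ref{obs:network} excludes this. Thus every
cycle lies in the subdivision of a single copy, and so does every block that
contains a cycle. It follows that $\tw(\inc(\phi\semireduct\tau))\le2$.

\paragraph{No-instances.}
Let $X$ be any set of at most $kg^c$ variables of $\phi$. For $e\in E(H)$, put
$X_e:=\{x:(x,e)\in X\}$. For a test $a$, let $\xi(a)$ be the number of
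variables of $X$ that are private to $a$, plus the number of edges $e$ such
that $X_e$ satisfies $F_a$. By Lemma~\ref{lem:gap}(ii), the bound
$|\Omega|\ge R^h$, and~\eqref{eq:parameters}, the average of $\xi$ is at most
$|X|/R^h\le w$. Fix $a$ with $\xi(a)\le w$.

Delete from $H$ every edge $e$ such that $X_e$ satisfies $F_a$. Each variable
of $X$ private to $a$ is either the copy of a vertex of $H$, or lies in the
network or the chains of one edge of $H$. Delete that vertex or edge as well.
We have made at most $w$ deletions, so the remaining graph $H'$ has treewidth
at least $w+1$.

Choose an assignment $\tau$ to $X$ that agrees with $\code(a)$ on $X\cap S$.
For every edge $e$ of $H'$, Observation~\ref{obs:network} gives a path through
the network of $e$ that avoids $X$. By~(E2), all its chains are intact. Their
clauses keep both non-selector literals, so they remain pairwise distinct in
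$\phi[\tau]$. Hence $\inc(\phi[\tau])$ contains a subdivision of $H'$, apart
from isolated vertices. Its treewidth is therefore greater than $w\ge k/g$.
\end{proof}

\section{Relaxing the width to \texorpdfstring{$O(kt)$}{O(kt)} is \texorpdfstring{\FPT}{FPT}}
\label{sec:algo}

This section proves Theorem~\ref{thm:algo}. Fix $k,t\ge1$ and put
\[
\theta:=4(t+1),\qquad p:=k\theta+t+1=(4k+1)(t+1),\qquad \Delta:=3^k(t+1).
\]
All formulas are non-tautological. By a \emph{solution} of a formula we mean a
strong backdoor of size at most $k$ to treewidth $t$. The algorithm branches
according to the following lemma.

\begin{lemma}[Branching set]\label{lem:branch}
Given a formula $\psi$ with $\tw(\inc(\psi))>3p$, one can compute in time
$f(k,t)\cdot|\psi|^{O(1)}$ a set $S$ of at most $f(k,t)$ variables and clauses
of $\psi$ with the following property. For every solution $X$ of $\psi$ and
every assignment $\tau$ to $X$, either $X\cap S\ne\emptyset$ or $\tau$
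satisfies a clause of $S$.
\end{lemma}

\subsection{Finding the branching set}

Very large treewidth is handled by a result of Gaspers and Szeider.

\begin{proposition}[{\cite[Lemma~1 and the proof of Theorem~1]{GS13}}]
\label{prop:gs}
Given $\psi$, $k$, and $t'$, one can compute in time $f(k,t')\cdot|\psi|^3$ one
of the following:
\begin{enumerate}
\item a tree decomposition of $\inc(\psi)$ of width at most $f(k,t')$; or
\item a set of at most $f(k,t')$ variables that intersects every set $X$ of at
most $k$ variables such that $\tw(\inc(\psi\semireduct\tau))\le t'$ for all
assignments $\tau$ to $X$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
Let $G:=\inc(\psi)$. It suffices to consider solutions $X\subseteq\var(\psi)$.
At most $3^k$ clauses of $\psi$ give the same clause of $\psi[\tau]$. By
Observation~\ref{obs:copies}, all semi-reducts of a solution thus have
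treewidth less than $\Delta$. Apply Proposition~\ref{prop:gs} with
$t':=\Delta$. If it returns a set of variables, we output that set. Otherwise,
we have a tree decomposition of $G$ of width $T\le f(k,t)$.

By Proposition~\ref{prop:sep}, some set $W$ of $2p+1$ vertices has no
$W$-separator of size at most $p$. This property is expressed by a monadic
second-order formula that depends only on $p$, so we can find $W$ in FPT
time~\cite{ALS91}. Call a variable $v$ \emph{loose} if there is a vertex set
$A\ni v$ with $A\cap W=\emptyset$ and $|N(A)|\le\theta$. Otherwise, call it
\emph{anchored}. A minimum cut computation decides which is the case.

\paragraph{Every solution contains an anchored variable.}
Suppose that every variable $x$ of a solution $X$ is loose, with witness $A_x$.
The set $Z:=\bigcup_{x\in X}N(A_x)$ has size at most $k\theta\le p$. So some
component $\Gamma$ of $G-Z$ contains more than half of $W$. For each $x\in X$,
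this component is connected, avoids $N(A_x)$, and has a vertex outside $A_x$.
It is therefore disjoint from $A_x\cup N(A_x)$, and contains neither $x$ nor a
neighbor of $x$.

It follows that $\Gamma$ is a subgraph of $\inc(\psi[\tau])$ for every
assignment $\tau$ to $X$. Hence $\tw(\Gamma)\le t$. By
Proposition~\ref{prop:sep}, $\Gamma$ has a $(W\cap V(\Gamma))$-separator $Z'$
of size at most $t+1$. Then $Z\cup Z'$ is a $W$-separator of $G$ of size at
most $p$, a contradiction.

\paragraph{Constructing $S$.}
Put $M:=\theta\bigl(|W|+2k(T+1)\bigr)$. If there are at most $M$ anchored
variables, output them. Otherwise, let $A_0$ be a set of $M+1$ anchored
variables, and apply Proposition~\ref{prop:closure} to $A_0\cup W$ to obtain a
set $S_0$. For every two distinct clauses $C,C'\in S_0$, choose a variable with
a literal in $C\triangle C'$. Let $S$ consist of $S_0$ and the chosen
variables.

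\paragraph{Correctness.}
Suppose that a solution $X$ avoids $S$ and that an assignment $\tau$ to $X$
satisfies no clause of $S$. Let $U$ be the union of the at most $k$ components
of $G-S_0$ that meet $X$. Put $G':=G-U$ and $W':=W\cup N(U)$. Then
$|W'|\le|W|+2k(T+1)$.

A clause of $G'$ either lies in $S_0$ or contains no variable of $X$. So $G'$
is a subgraph of $\inc(\psi\semireduct\tau)$. Two clauses of $G'$ outside $S_0$
remain distinct under $\tau$, because they do not change. Two clauses in $S_0$
remain distinct, because the variable chosen for them is not in $X$. Thus $G'$
has at most two copies of each clause of $\psi[\tau]$, and
$\tw(G')\le2t+1$ by Observation~\ref{obs:copies}.

Now apply Proposition~\ref{prop:closure} to $G'$ and $W'$. We obtain a set
$S'\supseteq W'$ with $|S'|\le\theta|W'|\le M$, such that each component of
$G'-S'$ has at most $\theta$ neighbors in $G'$. Since
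$A_0\subseteq S_0\subseteq V(G')$ and $|A_0|>M$, one of these components
contains a variable $v\in A_0$. This component avoids $W'$. It is therefore
disjoint from $W$, and has the same neighbors in $G$ as in $G'$. So $v$ is
loose, a contradiction.
\end{proof}

\subsection{The algorithm}

A clause of $S$ may be long, so we cannot branch on its variables. As
in~\cite{BMSS26}, we only record that the clause is satisfied, and we bound the
number of such records by excluding bicliques. The next lemma adapts their
degeneracy argument.

\begin{lemma}\label{lem:biclique}
If $\phi$ has a solution, then $\inc(\phi)$ has no $K_{\Delta,\Delta}$
subgraph.
\end{lemma}

\begin{proof}
Let $X$ be a solution, and suppose that $\Delta$ clauses share $\Delta$
variables. Some $t+1$ of these clauses have the same literals on $X$. An
assignment to $X$ that falsifies these literals keeps the $t+1$ clauses, and
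keeps them distinct. At least $\Delta-k\ge t+1$ of the shared variables lie
outside $X$. The incidence graph of the reduct thus contains $K_{t+1,t+1}$,
which has treewidth $t+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We first test whether the empty set is a solution. Trying all smaller budgets
as well, we may then look for a solution that consists of exactly $k\ge1$
distinct variables $x_1,\dots,x_k$.

\paragraph{States.}
A \emph{state} consists of a set $J\subseteq[k]$, distinct variables $v_j$ for
$j\in J$, and sets of clauses $Q_{j,0},Q_{j,1}\subseteq\phi$ for $j\notin J$.
Initially, $J$ and all $Q_{j,b}$ are empty. For $j\in J$, let $P_j:=\{v_j\}$.
For $j\notin J$, let $P_j$ be the set of variables $v$ such that, for both
$b\in\{0,1\}$, setting $v=b$ satisfies all clauses of $Q_{j,b}$. A solution
\emph{fits} the state if $x_j\in P_j$ for all $j\in[k]$.

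For $\sigma\in\{0,1\}^k$, put
\[
\phi_\sigma:=\phi\setminus\bigcup_{j\notin J}Q_{j,\sigma_j},\qquad
\psi_\sigma:=\phi_\sigma[\,v_j=\sigma_j\text{ for all }j\in J\,].
\]
To \emph{fix $j$ to $v$} means to add $j$ to $J$ and set $v_j:=v$. We discard
such a branch if another index is already fixed to $v$.

\paragraph{Branching.}
In each state, apply the first rule that is applicable.
\begin{enumerate}
\item If some $P_j$ is empty, reject the branch.
\item Suppose that $|Q_{j,b}|\ge\Delta$ for some $j\notin J$ and some $b$. If
$|P_j|\ge\Delta$, reject the branch. Otherwise, for each $v\in P_j$, create a
child that fixes $j$ to $v$.
\item If $\tw(\inc(\psi_\sigma))\le3p$ for all $\sigma$, choose any
$x'_j\in P_j$ for each $j$, and return $\{x'_1,\dots,x'_k\}$.
\item Choose $\sigma$ with $\tw(\inc(\psi_\sigma))>3p$, and compute the set $S$
of Lemma~\ref{lem:branch} for $\psi_\sigma$. For every $j\notin J$, create the
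following children. For each variable $v\in S$, one child fixes $j$ to $v$. For
each clause $C'\in S$, pick a clause $C\in\phi_\sigma$ that reduces to $C'$;
one child adds $C$ to $Q_{j,\sigma_j}$.
\end{enumerate}
If no branch returns a set, answer no.

\paragraph{Correctness.}
Let $X'$ be a set returned by rule~3, and let $\tau$ be an assignment to it.
Put $\sigma_j:=\tau(x'_j)$. Then $\tau$ satisfies all clauses of
$Q_{j,\sigma_j}$ for $j\notin J$, and it sets $v_j=\sigma_j$ for $j\in J$.
Hence $\phi[\tau]=\psi_\sigma[\tau]$, and this formula has incidence treewidth
at most $3p$. So $X'$ is a strong backdoor of the required size and width.

Conversely, suppose that a solution fits the current state, as every solution
does initially. Rule~1 does not apply. In rule~2, every variable of $P_j$
occurs in every clause of $Q_{j,b}$. Hence $|P_j|<\Delta$ by
Lemma~\ref{lem:biclique}, and the solution fits the child that fixes $j$ to
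$x_j$.

In rule~4, the set $\{x_j:j\notin J\}$ is a solution of $\psi_\sigma$. Indeed,
each of its reducts is a subformula of a reduct of $\phi$ under an assignment
to $x_1,\dots,x_k$. Apply Lemma~\ref{lem:branch} with the assignment
$x_j\mapsto\sigma_j$. For some $j\notin J$, either $x_j\in S$, or setting
$x_j=\sigma_j$ satisfies a clause $C'\in S$. In the latter case it also
satisfies the clause $C\supseteq C'$ that we picked. In both cases, the
solution fits a child. Since the search is finite, as we show next, some branch
returns a set.

\paragraph{Running time.}
The clause added in rule~4 lies in $\phi_\sigma$, so it is new to
$Q_{j,\sigma_j}$. Every step therefore fixes an index or enlarges a set
$Q_{j,b}$ of size less than $\Delta$. The search tree has depth at most
$k(2\Delta+1)$. Each state has at most $f(k,t)$ children and is processed in
time $f(k,t)\cdot|\phi|^{O(1)}$.
\end{proof}

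\section{Extension to renamable Horn}\label{sec:rhorn}

A CNF formula is \emph{renamable Horn} if, after flipping the signs of some
variables, every clause has at most one positive literal. Equivalently, there
is an assignment under which every clause has at most one false literal. The
flipped variables are those that this assignment sets to $1$.

\begin{proof}[Proof of Theorem~\ref{thm:rhorn}]
We may assume that $c$ is an integer. Apply Lemma~\ref{lem:gap} with $h:=2c+1$
and $R:=1+\bigl(2(\kappa^2+\kappa)^{h+2}\bigr)^c$, and put $k:=2K$. Then
$k^c=R^{2c}(R-1)<R^h$.

\paragraph{Construction.}
Let $G_a:=\mathcal N(F_a)$, with source $u_a$ and sink $v_a$. The vertices of
variables are shared among these graphs, and all other vertices are fresh. Let
$\phi$ consist of the encoding of $(G_a)_{a\in\Omega}$ from
Section~\ref{sec:encoding} and, for each $a$, the \emph{terminal clauses}
\[
\{u_a,o_a\},\quad\{u_a,\neg o_a\},\quad
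\{\neg v_a,o'_a\},\quad\{\neg v_a,\neg o'_a\}.
\]
Here $o_a$ and $o'_a$ are fresh, and we count them as private to $a$. Since $h$
is a constant, this is a parameterized reduction.

\paragraph{Yes-instances.}
Let $Y$ be a set of $K$ variables satisfying every $F_a$, and let $\tau$ be an
assignment to $S\cup Y$, where $S$ is the set of selectors. All clauses of
$\phi[\tau]$ have at most two literals. Those with two literals are the
terminal clauses and implications $z_{i-1}\to z_i$ along chains. Set to $1$
exactly the variables that are reachable from some source by these
implications, including the sources.

A path of implications from a source to a sink would consist of intact chains.
By~(E1), it would give a path from $u_a$ to $v_a$ in $\mathcal N(F_a)-Y$ for
some $a$, contrary to Observation~\ref{obs:network}. So all sinks are set to
$0$, and every clause with two literals is satisfied. Hence $\phi[\tau]$ is
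renamable Horn, and $S\cup Y$ is a strong backdoor of size $k$.

\paragraph{No-instances.}
Let $X$ be a set of fewer than $R^h$ variables. By Lemma~\ref{lem:gap}(ii) and
$|\Omega|\ge R^h$, there is a test $a$ such that $X$ has no variable private to
$a$ and the shared variables in $X$ do not satisfy $F_a$. Let $\tau$ be an
assignment to $X$ that agrees with $\code(a)$ on $X\cap S$. By
Observation~\ref{obs:network} and~(E2), some directed path from $u_a$ to $v_a$
has only intact chains.

Suppose that an assignment leaves at most one false literal in each clause of
$\phi[\tau]$. The terminal clauses force $u_a=1$ and $v_a=0$. In each clause on
the path, at least one of $\neg z_{i-1}$ and $z_i$ is true. The value $1$ thus
propagates from $u_a$ to $v_a$, a contradiction. So $X$ is not a strong
backdoor to renamable Horn.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Suppose that a formula has a strong backdoor of size $k$ to a fixed treewidth
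$t\ge2$. An FPT algorithm can keep the size $k$ if it accepts width $O(k)$. If
it insists on width $k^{1-\varepsilon}$, then it cannot guarantee any size
polynomial in $k$, unless $\FPT=\Wone$. In particular, a superpolynomial loss
in the approximation of Gaspers and Szeider is unavoidable from treewidth two
on, whereas there is no loss for forests~\cite{BMSS26}.

Our lower bounds do not exclude size $k^{O(\log k)}$. The factor $\log\log k$
in Theorem~\ref{thm:quasi} arises because every node of our tree has
$\kappa^{\Theta(1)}$ children, so that a budget of $k$ pays for only
$O(\log k/\log\kappa)$ levels. Can this factor be removed under a standard
assumption? It would also be interesting to know whether strong backdoors to
renamable Horn on $3$-CNF formulas admit an FPT-approximation with any
computable ratio.

\paragraph*{AI disclosure.}
This paper, including its proofs, was produced by an AI system.

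\end{document}
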